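# Exact r-tangle of three-qubit X states and GHZ-diagonal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the r-tangle, the convex roof of the square root of the three-tangle, for every three-qubit state whose density matrix vanishes outside the diagonal and the antidiagonal. These X states form a fifteen-parameter family, whereas the largest full-rank family previously solved has, to our knowledge, two parameters up to SLOCC. The key result is that an X-shaped operator separates the GHZ class from the W class exactly when its inverse has a fixed form and obeys one explicit inequality. This gives a variational formula for the r-tangle, and the optimal ensembles. For GHZ-diagonal states the inequality is written in radicals, and the border between the two classes is parametrized completely. On several large regions the calculation reduces to one equation in one unknown.

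## 1. Introduction

Entanglement is the resource behind many quantum protocols [1], and the states that carry it in practice are mixed. For two qubits, Wootters' formula gives the concurrence of every mixed state [2]. Three qubits can be entangled in two inequivalent ways, the GHZ type and the W type [3, 4], and the tangle [5] detects the first. No counterpart of Wootters' formula is known for it.

The most tractable mixed-state version of the tangle is the convex roof of its square root, which Tajima [6] named the r-tangle. It changes by a known factor under stochastic local operations (SLOCC) [6, 7], so one solved state solves its whole orbit. Only a few states have been solved, however. Refs. [6, 7] treat mixtures of a generalized GHZ state and a generalized W state, building on [8]. Further results concern rank two [9, 10], a family of rank three [7, 11], and particular mixtures of GHZ basis states [12, 13]. The most general full-rank result that we know is the solution by Eltschka and Siewert of the two-parameter family of GHZ-symmetric states [14, 15], which also underlies their lower bounds for arbitrary states [16]. For the seven-parameter family of GHZ-diagonal states, biseparability [17] and full separability [18, 19] are characterized. The GHZ–W border has been known only on low-dimensional slices.

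In the present paper, we find this border and the r-tangle for all GHZ-diagonal states, and more generally for all X states. Our method is to invert the witness. The vectors of zero tangle are projectively dual to the product vectors [20]. A witness therefore touches the W class where its inverse has a critical zero on product vectors. For X-shaped operators this problem splits into a hyperbolic part and a trigonometric part, and we solve both.

The transfer of critical points to a dual variety is familiar from distance problems in algebraic geometry [21]. A trigonometric problem similar to ours appears in the separability criteria of [18, 19]. Optimal ensembles made of one entangled vector and otherwise of zero-tangle vectors were found for the families in [6, 7, 10, 15].

## 2. Main Results

First, we fix the notation. Let $s_0,s_1,s_2,s_3=000,011,101,110$, and let $\bar s_k$ be the complement of $s_k$. For an unnormalized vector $\psi=\sum_{k=0}^3(u_k|s_k\rangle+v_k|\bar s_k\rangle)$, put

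$$D(\psi)=\sum_{k=0}^3(u_kv_k)^2-2\sum_{0\le k<l\le3}u_kv_ku_lv_l+4(u_0u_1u_2u_3+v_0v_1v_2v_3).\tag{2.1}$$

The r-tangle is

$$t_{\rm r}(\psi)=2|D(\psi)|^{1/2},\qquad t_{\rm r}(\rho)=\min_{\rho=\sum_i|\psi_i\rangle\langle\psi_i|}\sum_i t_{\rm r}(\psi_i).\tag{2.2}$$

It vanishes exactly on the W class, which includes the separable and biseparable states. Below, sums and maxima over $k$ run over $1,2,3$ unless stated otherwise.

Let $\mathcal Z=\{D=0\}$ and $H[\psi]=\langle\psi|H|\psi\rangle$. We call a Hermitian $H$ a *witness* if it has a positive eigenvalue and $H[\psi]\le0$ on $\mathcal Z$. A nonzero $\psi\in\mathcal Z$ with $H[\psi]=0$ is a *contact vector*. An operator is *X-shaped* if it is block diagonal with respect to the four planes $B_k={\rm span}\{|s_k\rangle,|\bar s_k\rangle\}$. Flipping two qubits permutes these blocks transitively.

We consider the operators

$$G=M(\nu,\gamma;\delta_0,\epsilon_0)\oplus\bigoplus_{k=1}^3\bigl[-M(n_k,g_k;\delta_k,\epsilon_k)\bigr],\qquad M(a,b;\delta,\epsilon)=\begin{pmatrix}ae^{-\delta}&be^{i\epsilon}\\ be^{-i\epsilon}&ae^{\delta}\end{pmatrix},\tag{2.3}$$

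with real parameters satisfying $\gamma>\nu>0$ and $n_k>|g_k|$. With $\delta=\sum_{k=0}^3\delta_k$ and $\epsilon=\sum_{k=0}^3\epsilon_k$, we define

$$K=\max_{\lambda\in\mathbb R}\Bigl[\sum_k\sqrt{n_k^2+\lambda^2}-\nu\cosh\Bigl(\delta+\sum_k{\rm arsinh}\frac{\lambda}{n_k}\Bigr)\Bigr],\tag{2.4}$$

$$E=\min_{\varphi\in\mathbb R}\Bigl[\,|\gamma e^{i(\varphi+\epsilon)}-g_1|-|g_2+g_3e^{i\varphi}|\,\Bigr].\tag{2.5}$$

We call $G$ *admissible* if $\gamma>\max_k|g_k|$ and $E\ge K$.

To describe the optimal ensembles, take $x,y\in\mathbb R^3$, put $x_0=-\delta-\sum_kx_k$ and $y_0=-\epsilon-\sum_ky_k$, and let

$$\mathcal K(x)=\sum_kn_k\cosh x_k-\nu\cosh x_0,\qquad \mathcal E(y)=\gamma\cos y_0-\sum_kg_k\cos y_k.$$

We call $x$ *extremal* if it is a critical point of $\mathcal K$ with value $K$. We call $y$ *extremal* if it is a critical point of $\mathcal E$ with value $E$ and $\cos y_0>0$. Such points are obtained from the optimizers in (2.4) and (2.5); see Lemma 2. Finally, let

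$$\xi(x,y)=\sum_{k=0}^3\bigl(\tau_k|s_k\rangle+\tau_k^{-1}|\bar s_k\rangle\bigr),\qquad \tau_k^2=e^{x_k+\delta_k+i(y_k+\epsilon_k)},$$

with any choice of square roots such that $\tau_0\tau_1\tau_2\tau_3=1$, and let

$$\chi_k^\pm=\bigl(e^{(-\delta_k+i\epsilon_k)/2}|s_k\rangle\pm e^{(\delta_k-i\epsilon_k)/2}|\bar s_k\rangle\bigr)/\sqrt2,\qquad \chi=\chi_0^+.$$

Second, we give the theorems. The first one lists all X-shaped witnesses.

**Theorem 1.** *Up to a flip of two qubits, the X-shaped witnesses are exactly the inverses $G^{-1}$ of admissible operators. The witness $G^{-1}$ has contact vectors if and only if $E=K$. They are then the nonzero multiples of $G\xi(x,y)$ with $x$ and $y$ extremal.*

The second theorem gives the r-tangle of every X state.

**Theorem 2.** *Let $\rho$ be an X state, labelled so that $|\langle s_k|\rho|\bar s_k\rangle|$ is largest for $k=0$. Then*

$$t_{\rm r}(\rho)=\max\Bigl\{0,\ \sup\{{\rm tr}(G^{-1}\rho):G\text{ admissible},\ \gamma+\nu=1\}\Bigr\}.\tag{2.6}$$

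*If $G$ is admissible with $E=K$, the $\psi_i$ are contact vectors of $G^{-1}$, and $t\ge0$, then*

$$\rho=t|\chi\rangle\langle\chi|+\sum_i|\psi_i\rangle\langle\psi_i|\tag{2.7}$$

*has $t_{\rm r}(\rho)=t$, and (2.7) is an optimal ensemble. Every full-rank X state with $t_{\rm r}>0$, labelled as above, has this form.*

The result extends to all SLOCC-equivalent states by the rule $t_{\rm r}(S\rho S^\dagger)=|\det S_1\det S_2\det S_3|\,t_{\rm r}(\rho)$ for $S=S_1\otimes S_2\otimes S_3$ [6, 7]. It covers, for example, a generalized GHZ state under arbitrary local Pauli noise and amplitude damping.

Theorem 2 also bounds the r-tangle of any state $\rho$. Its X-shaped part $\rho_X$ is its average over the products of an even number of operators $\sigma_z$, so $t_{\rm r}(\rho)\ge t_{\rm r}(\rho_X)$. No better lower bound can be drawn from the diagonal and antidiagonal entries. In particular, this bound is never below the one obtained by GHZ symmetrization in the same basis [16].

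For the third theorem we set all $\delta_k=\epsilon_k=0$, so that the $\chi_k^\pm$ form the GHZ basis. A GHZ-diagonal state is

$$\rho=\sum_{k=0}^3\bigl(p_k|\chi_k^+\rangle\langle\chi_k^+|+q_k|\chi_k^-\rangle\langle\chi_k^-|\bigr).$$

After local Pauli operations we may assume that $p_0$ is the largest of the eight weights.

**Theorem 3.** *We have $t_{\rm r}(\rho)=\max\{0,p_0-F\}$, where*

$$F=\inf\Bigl[\frac{q_0}{\gamma-\nu}+\sum_k\Bigl(\frac{p_k}{n_k+g_k}+\frac{q_k}{n_k-g_k}\Bigr)\Bigr].\tag{2.8}$$

*The infimum is over $\gamma+\nu=1$, $\gamma>\nu>0$, $|g_k|<\min\{n_k,\gamma\}$ and $E\ge K$. Here*

$$K=\begin{cases}n_1+n_2+n_3-\nu&\text{if }\nu\sum_kn_k^{-1}\ge1,\\[4pt] \sqrt{\dfrac{(\nu n_1+n_2n_3)(\nu n_2+n_1n_3)(\nu n_3+n_1n_2)}{\nu n_1n_2n_3}}&\text{otherwise.}\end{cases}\tag{2.9}$$

*With $h_1\ge h_2\ge h_3$ denoting the numbers $|g_k|$,*

$$E=\begin{cases}\gamma-h_1-h_2-h_3&\text{if }g_1g_2g_3\ge0,\\ \gamma-h_1-h_2+h_3&\text{if }g_1g_2g_3<0,\ \ h_1^{-1}+h_2^{-1}\le h_3^{-1}+\gamma^{-1},\\[4pt] \sqrt{\dfrac{(\gamma h_1-h_2h_3)(\gamma h_2-h_1h_3)(\gamma h_3-h_1h_2)}{\gamma h_1h_2h_3}}&\text{otherwise.}\end{cases}\tag{2.10}$$

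*The border $p_0=F$ is parametrized as follows. Take an admissible $G$ with $E=K$, not necessarily with $\gamma+\nu=1$. Take an extremal $x$, and a convex combination $(c_0,\dots,c_3)$ of vectors $(\cos y_0,\dots,\cos y_3)$ with $y$ extremal. If*

$$\begin{aligned}p_k&=\tfrac12(n_k+g_k)^2(\cosh x_k+c_k),\qquad q_k=\tfrac12(n_k-g_k)^2(\cosh x_k-c_k)\quad(k=1,2,3),\\ q_0&=\tfrac12(\gamma-\nu)^2(\cosh x_0-c_0),\end{aligned}\tag{2.11}$$

*then $F=\frac12(\gamma+\nu)^2(\cosh x_0+c_0)$. Any seven positive weights can be written in the form (2.11).*

In the eigenvalues of $G^{-1}$, problem (2.8) is the minimization of a linear function over a convex set. The fourth theorem solves it on three large regions.

**Theorem 4.** *Let $p_k,q_k>0$ and $N_k=p_k+q_k$ for $k=1,2,3$. In parts (a) and (b), let $q_0>0$ and let $\lambda>0$ solve*

$$U\sinh\frac X2-\lambda\cosh\frac X2=\sqrt{q_0},\qquad U=\sum_kU_k,\quad X=\sum_kx_k.\tag{2.12}$$

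*(a) Define $x_k>0$ by $N_k\sinh^2x_k=\lambda^2\cosh x_k$, and put $U_k=\lambda\coth x_k$. Then (2.12) has a solution. Put $c_k=(p_k-q_k)\cosh x_k/N_k$. If the real symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $c_1,c_2,c_3$ is positive semidefinite, then $F=q_0+U^2-\lambda^2$.*

*(b) Define instead $U_k=\sqrt{\lambda^2+p_k-q_k}$ and $e^{x_k/2}=(U_k+\lambda)/(\sqrt{p_k}+\sqrt{q_k})$. If $\lambda^2(p_k-q_k)\ge4p_kq_k$ for all $k$, then again $F=q_0+U^2-\lambda^2$.*

*(c) Let $q_0=0$. Define $\theta_k\in(0,\pi/2)$ by $\tan^2\theta_k=q_k/p_k$, and put*

$$\Theta=\max\{0,\ \theta_1+\theta_2+\theta_3-\pi,\ \theta_1-\theta_2-\theta_3,\ \theta_2-\theta_1-\theta_3,\ \theta_3-\theta_1-\theta_2\}.$$

*With $U=\sum_k\sqrt{N_k-m^2}$, the equation*

$$\sum_k\arcsin\frac m{\sqrt{N_k}}-\arctan\frac mU=\Theta$$

*has a solution $0\le m<\min_k\sqrt{N_k}$, and $F=U^2+m^2$.*

Exchanging $p_k\leftrightarrow q_k$ for two values $k\in\{1,2,3\}$ leaves $F$ unchanged, so (b) comes in four versions. Part (a) always applies when $p_k=q_k$ for $k=1,2,3$. It thus solves the GHZ state under three unequal depolarizing channels, and it contains the GHZ-symmetric solution (Appendix A). Part (c) treats the six-parameter face $q_0=0$ without any side condition.

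The last theorem shows that Theorem 2 also covers the family of Ref. [6], although that family is not X-shaped.

**Theorem 5.** *Let $\rho=\rho_0\oplus\omega$, with $\rho_0\ge0$ on $B_0$ and $\omega\ge0$ on ${\rm span}\{|100\rangle,|010\rangle,|001\rangle\}$. Then $t_{\rm r}(\rho)=t_{\rm r}(\rho_X)$.*

Ref. [6] is the case in which both $\rho_0$ and $\omega$ have rank one. Since only the diagonal of $\omega$ matters, its formula holds for every mixed $\omega$ as well.

## 3. Proofs of Theorems

We will often use the following consequence of (2.3). For $\psi=\sum_{k=0}^3(z_k^+\chi_k^++z_k^-\chi_k^-)$,

$$G^{-1}[\psi]=\frac{|z_0^+|^2}{\gamma+\nu}-\frac{|z_0^-|^2}{\gamma-\nu}-\sum_k\Bigl(\frac{|z_k^+|^2}{n_k+g_k}+\frac{|z_k^-|^2}{n_k-g_k}\Bigr),\qquad u_kv_k=\frac{(z_k^+)^2-(z_k^-)^2}2.\tag{3.1}$$

**Proof of Theorem 1**: We begin with two lemmas. For a product vector $\xi$, let $T_\xi$ be the span of the vectors obtained by changing one factor of $\xi$. This is the tangent space at $\xi$ to the set of product vectors.

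**Lemma 1.** *Let $\psi$ be a contact vector of a witness $H$, with $\xi=H\psi\ne0$. Then $\psi$ is not a product vector, $\xi$ is a product vector, and $\psi\perp T_\xi$. The differential of $D$ at $\psi$ is a nonzero multiple of $\langle\xi|$. Conversely, every vector orthogonal to some $T_\xi$ lies in $\mathcal Z$.*

*Proof*: For a holomorphic curve $\psi(z)$ in $\mathcal Z$ through $\psi$, we have $H[\psi(z)]=2\,{\rm Re}(z\langle\xi|\psi'(0)\rangle)+O(|z|^2)\le0$. Hence $\xi\perp\psi'(0)$. All the assertions are covariant under invertible local operators and qubit permutations. By the classification in [3], it suffices to treat three vectors.

(i) Let $\psi=|000\rangle$. The line through $\psi$ along any basis vector other than $|111\rangle$ lies in $\mathcal Z$, so $\xi=c|111\rangle$ with $c\neq0$. The vector $\psi+\eta(|011\rangle+|101\rangle+|110\rangle)+z|111\rangle$ lies in $\mathcal Z$ when $z^2=-4\eta^3$. On it, $H$ takes the value $2\,{\rm Re}(\bar cz)+O(|\eta|^2)$, which is positive for suitable small $\eta$. So this case cannot occur.

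(ii) Let $\psi=|0\rangle(|01\rangle+|10\rangle)$. By (2.1), $\mathcal Z$ contains the lines through $\psi$ in the following directions: $|0\rangle\otimes\phi$ for any $\phi$, $|1\rangle(|01\rangle+|10\rangle)$, and $|1\rangle(|0\rangle+w|1\rangle)(|0\rangle-w|1\rangle)$ for any $w$. These directions span $\mathbb C^8$, so $\xi=0$. This case cannot occur either.

(iii) Let $\psi=|100\rangle+|010\rangle+|001\rangle$. The differential of $D$ at $\psi$ is $4\langle111|$. So $\mathcal Z$ is smooth there and $\xi\propto|111\rangle$, which gives all the assertions.

For the converse, take $\xi=|111\rangle$. Then $\psi\perp T_\xi$ means $v_0=u_1=u_2=u_3=0$, and so $D(\psi)=0$. (□)

**Lemma 2.** *$K$ is the largest critical value of $\mathcal K$. If $\gamma>\max_k|g_k|$, then $E$ is the least value of $\mathcal E$ at a critical point with $\cos y_0>0$.*

*Proof*: The critical points are given by

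$$n_k\sinh x_k=\lambda=-\nu\sinh x_0,\qquad g_k\sin y_k=\mu=-\gamma\sin y_0\qquad(k=1,2,3)\tag{3.2}$$

for some real $\lambda$ and $\mu$. On the curve $x_k={\rm arsinh}(\lambda/n_k)$, the function $\mathcal K$ is the bracket in (2.4). Its derivative is $\lambda+\nu\sinh x_0$ times a positive factor, and it tends to $-\infty$ as $|\lambda|\to\infty$. This proves the first claim.

For the second claim, put $\varphi=y_2+y_3$. Then

$$\mathcal E={\rm Re}\bigl[(\gamma e^{i(\varphi+\epsilon)}-g_1)e^{iy_1}\bigr]-g_2\cos y_2-g_3\cos(\varphi-y_2).$$

The first term equals $\gamma\cos y_0-g_1\cos y_1$. At a critical point, (3.2) gives $\gamma|\cos y_0|>|g_1\cos y_1|$. The first term is therefore at its maximum in $y_1$ exactly when $\cos y_0>0$. So the critical points with $\cos y_0>0$ correspond, with equal values, to the critical points of the smooth function

$$|\gamma e^{i(\varphi+\epsilon)}-g_1|-g_2\cos y_2-g_3\cos(\varphi-y_2)$$

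of $(\varphi,y_2)$. The minimum of this function is (2.5). (□)

First, we show that an X-shaped witness $H$ is the inverse of an operator (2.3) with $\gamma>\max_k|g_k|$. After a flip of two qubits, there is $f\in B_0$ with $H[f]>0$. Since $f\notin\mathcal Z$, it has $u_0v_0\ne0$.

Suppose that $H[w]\ge0$ for some nonzero $w\in B_k$ with $k\ge1$. We choose a small vector $w'$ in the remaining two blocks $B_l$ and $B_m$, as follows.

- If $w$ has $u_kv_k\ne0$, take $w'=0$.
- If $w\propto|s_k\rangle$, take $w'=\eta(|s_l\rangle+|s_m\rangle)$.
- If $w\propto|\bar s_k\rangle$, take $w'=\eta(|\bar s_l\rangle+|\bar s_m\rangle)$.

For small $\eta\neq0$ we have $H[f+zw+w']>0$ for all $z$. But $D(f+zw+w')$ is a nonconstant polynomial in $z$ and has a root, which is a contradiction. So $H$ is negative definite on $B_1$, $B_2$ and $B_3$.

The diagonal entries of $H$ on $B_0$ are nonpositive, so its off-diagonal entry there is nonzero. By Lemma 1, $|000\rangle$ and $|111\rangle$ cannot be contact vectors, so these diagonal entries are negative. The block also has negative determinant. Hence $G=H^{-1}$ has the form (2.3).

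The vectors $\chi+\chi_k^+$ and $\chi+i\chi_k^-$ lie in $\mathcal Z$. So (3.1) gives

$$\gamma+\nu\ge n_k+|g_k|,\tag{3.3}$$

and hence $\gamma>|g_k|$.

Second, we find the contact vectors of such a witness. By Lemma 1, they are the vectors $G\xi$ with $\xi$ a nonzero product vector and $G\xi\perp T_\xi$.

No such $\xi$ has a zero amplitude. Otherwise, up to the order of the qubits, $\xi=|j\rangle\otimes\alpha\otimes\beta$ with $j\in\{0,1\}$. The compression of $G$ to $|j\rangle\otimes\mathbb C^4$ is diagonal, with one positive and three negative entries. Label the basis so that the positive entry is the one for $00$. Orthogonality of $G\xi$ to $|j\rangle|1\rangle\beta$ and to $|j\rangle\alpha|1\rangle$ gives $\alpha_1=\beta_1=0$. Then $G[\xi]>0$, which contradicts $G\xi\perp\xi$.

The product vectors without zero amplitudes are the multiples of $\bigotimes_{j=1}^3(t_j|0\rangle+t_j^{-1}|1\rangle)$, that is, of the vectors $\xi(x,y)$. A direct calculation gives $G[\xi(x,y)]=2(\mathcal E(y)-\mathcal K(x))$. The condition $G\xi\perp T_\xi$ says that the function $G[\,\cdot\,]$ on product vectors is stationary at $\xi$, also under rescaling. Therefore

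$$G\xi(x,y)\perp T_{\xi(x,y)}\iff x,y\text{ are critical and }\mathcal E(y)=\mathcal K(x).\tag{3.4}$$

These conditions force $\cos y_0>0$. To see this, let $\Phi(a)=\sqrt{a^2+\lambda^2}-\sqrt{a^2-\mu^2}$, which is nonnegative and nonincreasing for $a\ge|\mu|$. If $\cos y_0\le0$, then (3.2) gives

$$\nu\cosh x_0+\gamma\cos y_0<\Phi(\gamma)\le\sum_k\Phi(|g_k|)<\sum_k(n_k\cosh x_k+g_k\cos y_k),$$

which contradicts $\mathcal E(y)=\mathcal K(x)$. By Lemma 2, every contact vector thus satisfies

$$E\le\mathcal E(y)=\mathcal K(x)\le K.\tag{3.5}$$

Third, let $G$ be any operator (2.3) with $\gamma>\max_k|g_k|$. We show that $G^{-1}$ is a witness if and only if $E\ge K$. Let $G_r$ arise from $G$ by multiplying all $n_k$ and $g_k$ by $r\in(0,1]$, and let $E(r)$ and $K(r)$ be its values of (2.5) and (2.4). Rescaling $\lambda$ gives

$$K(r)=\max_\lambda\Bigl[r\sum_k\sqrt{n_k^2+\lambda^2}-\nu\cosh\Bigl(\delta+\sum_k{\rm arsinh}\frac\lambda{n_k}\Bigr)\Bigr].$$

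This function is convex, equals $-\nu$ at $r=0$, and increases at a rate of at least $\sum_kn_k$. The function $E(r)$ equals $\gamma$ at $r=0$ and changes at a rate of at most $\sum_k|g_k|$. So $\Delta(r)=E(r)-K(r)$ is continuous, strictly decreasing, and positive for small $r$.

Suppose that $\Delta(1)<0$. Then $\Delta(r)=0$ for some $r<1$. By Lemmas 1 and 2 and by (3.4), some $\psi=G_r\xi(x,y)$ lies in $\mathcal Z$ and has $G_r^{-1}[\psi]=0$. It has a nonzero component outside $B_0$, so $G^{-1}[\psi]>0$. Hence $G^{-1}$ is not a witness.

Conversely, suppose that $G^{-1}$ is not a witness. The nonzero vectors of $\mathcal Z\cap B_0$ are multiples of $|000\rangle$ or $|111\rangle$, where $G^{-1}$ is negative. By compactness, $G_r^{-1}$ is negative on all unit vectors of $\mathcal Z$ for small $r$. By continuity, its maximum over these vectors is zero for some $r<1$. Then $G_r^{-1}$ is a witness with a contact vector, and (3.5) gives $\Delta(r)\le0$. Hence $\Delta(1)<0$.

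Finally, for admissible $G$, (3.5) forces $E=K$ and forces $x$ and $y$ to be extremal. Conversely, if $E=K$, every extremal pair gives a contact vector by (3.4). □

**Proof of Theorem 2**: We first show that a normalized witness bounds the r-tangle itself.

**Lemma 3.** *Let $G$ be admissible with $\gamma+\nu=1$. Then $G^{-1}[\psi]\le t_{\rm r}(\psi)$ for all $\psi$. Equality holds exactly for the multiples of $\chi$ and for the contact vectors.*

*Proof*: Write $\psi=z\chi+w$, with $w$ in the span of the other seven $\chi_k^\pm$. By (3.1), $G^{-1}[\psi]=|z|^2-A(w)$ with $A$ positive definite. By (2.1) and (3.1), $4D(z\chi+w)$ is a monic quartic in $z$ without a cubic term. Its roots $z_j$ therefore sum to zero. They satisfy $|z_j|^2\le A(w)$, because $G^{-1}$ is a witness.

The claims are clear if $w=0$ or $|z|^2\le A(w)$. Otherwise $R=\sqrt{A(w)}/|z|$ lies in $(0,1)$. For $|\zeta|\le R$ we have

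$$\log|1-\zeta|^2\ge\log(1-R^2)-\frac{{\rm Re}\,\zeta}R\log\frac{1+R}{1-R},$$

with equality only at $\zeta=\pm R$. On the circle $|\zeta|=R$, this follows from the strict concavity of $\log(1+R^2-2\,{\rm Re}\,\zeta)$ in ${\rm Re}\,\zeta$. It extends to the disc because both sides are harmonic. Summing over $\zeta=z_j/z$ gives

$$t_{\rm r}(\psi)=|z|^2\prod_{j=1}^4|1-z_j/z|^{1/2}\ge|z|^2(1-R^2)=G^{-1}[\psi].$$

Equality would require all four roots to equal $\pm Rz$. Some root $z_j$ would then be multiple, and $z_j\chi+w$ would be a contact vector. By Lemma 1, the derivative of $D$ along $\chi$ at this vector is a nonzero multiple of $\bar z_j\neq0$. So the root is simple, which is a contradiction. (□)

We use the standard dual form of a convex roof [22]:

$$t_{\rm r}(\rho)=\sup\{{\rm tr}(H\rho):H[\psi]\le t_{\rm r}(\psi)\text{ for all }\psi\}.\tag{3.6}$$

By Lemma 3, the right-hand side of (2.6) is at most $t_{\rm r}(\rho)$.

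For the reverse inequality, take $H$ as in (3.6) with ${\rm tr}(H\rho)>0$. Averaging over even products of $\sigma_z$ makes $H$ X-shaped without changing the trace. It is then a witness, and Theorem 1 applies after relabelling the blocks. The condition $H[\chi]\le t_{\rm r}(\chi)=1$ means $\gamma+\nu\ge1$. Rescaling to $\gamma+\nu=1$ can only increase the trace.

It remains to see that the indefinite block of $H$, say $B_j$, is $B_0$. Put $\kappa_k=|\langle s_k|\rho|\bar s_k\rangle|$. The block of $\rho$ on $B_j$ is a rank-one operator plus a nonnegative diagonal operator, so its r-tangle is at most $2\kappa_j$. On any other block $B_k$, (3.1) and (3.3) give $-H[\psi]\ge2|u_kv_k|$. Hence $0<{\rm tr}(H\rho)\le2\kappa_j-2\kappa_k$ for every $k\ne j$, and so $j=0$. This proves (2.6).

For the state (2.7), the displayed ensemble gives $t_{\rm r}(\rho)\le t$. Lemma 3, applied to $G/(\gamma+\nu)$, gives $t_{\rm r}(\rho)\ge t$.

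Finally, let $\rho$ be an X state of full rank with $t_{\rm r}(\rho)>0$. The operators $H$ in (3.6) satisfy $H\le I$, so those with ${\rm tr}(H\rho)\ge0$ form a compact set. The supremum is therefore attained, and by the argument above it is attained at a normalized admissible $G^{-1}$. Every vector of an optimal ensemble must then give equality in Lemma 3. Contact vectors must occur because $\rho$ has full rank, so $E=K$. This gives (2.7). □

**Proof of Theorem 3**: We also average $H$ in (3.6) over $\sigma_x^{\otimes3}$, which makes it GHZ-diagonal. If ${\rm tr}(H\rho)>0$, Theorem 1 shows that $H$ has exactly one positive eigenvalue. When this is normalized to $1$, the other eigenvalues are at most $-1$ by (3.1) and (3.3). The positive eigenvalue must therefore belong to the largest weight $p_0$. Lemma 3 and (3.1) now give (2.8).

Next, we prove (2.9). The critical point $x=0$ has value $\sum_kn_k-\nu$. Up to an overall sign, any other critical point has $\lambda>0$ and $\nu\sinh X=\lambda$, where $X=\sum_kx_k$. Since $\sinh X>\sum_k\sinh x_k$, this requires $\nu\sum_kn_k^{-1}<1$. Conversely, under this condition the expansion of (2.4) to order $\lambda^2$ shows that $\lambda=0$ is not a maximum.

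To evaluate such a critical point, put $\vartheta=x_2+x_3$, $R_1=n_1\cosh x_1-\nu\cosh X$ and $R_2=n_2\cosh x_2+n_3\cosh x_3$. The addition formulas and (3.2) give

$$R_1^2=\nu^2+n_1^2-2\nu n_1\cosh\vartheta,\qquad R_2^2=n_2^2+n_3^2+2n_2n_3\cosh\vartheta,$$

$$\frac{R_1}{\nu n_1}=\frac{R_2}{n_2n_3}=\frac{\sinh\vartheta}\lambda=:b>0.$$

Eliminating $\cosh\vartheta$ yields

$$b^2(\nu n_1+n_2n_3)=\frac\nu{n_1}+\frac{n_1}\nu+\frac{n_2}{n_3}+\frac{n_3}{n_2}=\frac{(\nu n_2+n_1n_3)(\nu n_3+n_1n_2)}{\nu n_1n_2n_3}.$$

So $\mathcal K(x)=R_1+R_2=b(\nu n_1+n_2n_3)$ is the radical in (2.9). These equations determine $b$, then $\vartheta$, then $\lambda$. Thus every nonzero critical point is extremal, and the extremal $x$ is unique up to sign.

We turn to (2.10). By Lemma 2, $E$ is unchanged if we permute the $g_k$. It is also unchanged if we reverse two of their signs, since we can shift two $y_k$ by $\pi$. If $g_1g_2g_3\ge0$, we take $g_k=h_k$, and (2.5) is attained at $\varphi=0$.

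Otherwise we take $(g_1,g_2,g_3)=(h_1,h_2,-h_3)$. With $c=\cos\varphi$, the bracket in (2.5) becomes $f(c)=R_1-R_2$, where now

$$R_1^2=\gamma^2+h_1^2-2\gamma h_1c,\qquad R_2^2=h_2^2+h_3^2-2h_2h_3c.$$

For $|c|<1$, the derivative $f'(c)$ has the sign of

$$\frac{R_1^2}{(\gamma h_1)^2}-\frac{R_2^2}{(h_2h_3)^2}=\frac1{\gamma^2}+\frac1{h_1^2}-\frac1{h_2^2}-\frac1{h_3^2}+2c\Bigl(\frac1{h_2h_3}-\frac1{\gamma h_1}\Bigr).\tag{3.7}$$

This expression increases with $c$ and is negative at $c=0$. At $c=1$ it equals $(h_1^{-1}-\gamma^{-1})^2-(h_3^{-1}-h_2^{-1})^2$. If that is nonpositive, the minimum is $f(1)$, which is the second case of (2.10).

Otherwise the minimum lies at the unique zero of (3.7), where $R_1=b\gamma h_1$ and $R_2=bh_2h_3$ for some $b>0$. Eliminating $c$ gives

$$b^2(\gamma h_1-h_2h_3)=\frac\gamma{h_1}+\frac{h_1}\gamma-\frac{h_2}{h_3}-\frac{h_3}{h_2}=\frac{(\gamma h_2-h_1h_3)(\gamma h_3-h_1h_2)}{\gamma h_1h_2h_3}.$$

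So $f=b(\gamma h_1-h_2h_3)$ is the third case.

Finally, we prove the parametrization. We have $|\langle\chi_k^\pm|\xi(x,y)\rangle|^2=\cosh x_k\pm\cos y_k$. Let $F'=\frac12(\gamma+\nu)^2(\cosh x_0+c_0)$. The operator with weights (2.11) and $p_0=F'$ is then the GHZ-diagonal part of a mixture of the vectors $G\xi(x,y)/\sqrt2\in\mathcal Z$. Every witness is nonpositive on it, so $F'\le F$.

On the other hand, $E=K$ gives $\sum_k(n_k\cosh x_k+g_kc_k)=\nu\cosh x_0+\gamma c_0$. With this identity, the bracket in (2.8) evaluated at $G/(\gamma+\nu)$ equals $F'$. So $F=F'$.

Given seven positive weights, choose $p_0>F$ larger than all of them, and apply the last part of the proof of Theorem 2 with a GHZ-diagonal maximizer. The diagonal of (2.7) is then (2.11), after a rescaling of $G$. □

The identity $F=F'$ also holds when $\gamma=\nu$, in which case $q_0=0$. The vectors $G\xi(x,y)$ still lie in $\mathcal Z$, by (3.4) and Lemma 1. Moreover, $G$ is a limit of admissible operators: we first pass to $G_r$ with $r<1$, which makes $E>K$, and then slightly decrease $\nu$ and increase $\gamma$.

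**Proof of Theorem 4**: In each case we construct data satisfying (2.11).

(a) The left-hand side of (2.12) tends to $0$ as $\lambda\to0$ and to $\infty$ as $\lambda\to\infty$, so a solution exists. Take

$$g_k=0,\qquad n_k=\frac\lambda{\sinh x_k},\qquad\nu=\frac\lambda{\sinh X},\qquad\gamma=U-\nu\cosh X.$$

The last two definitions give

$$(\gamma-\nu)\sinh\tfrac X2=U\sinh\tfrac X2-\lambda\cosh\tfrac X2,\qquad(\gamma+\nu)\cosh\tfrac X2=U\cosh\tfrac X2-\lambda\sinh\tfrac X2.\tag{3.8}$$

Hence $\gamma>\nu$ by (2.12). The point $x$ is a nonzero critical point, so it is extremal, and $K=U-\nu\cosh X=\gamma=E$.

Every $y$ with $y_0=0$ is extremal. The corresponding triples $(\cos y_1,\cos y_2,\cos y_3)$ are the off-diagonal entries of the Gram matrices of three unit vectors in a plane. These are exactly the singular real $3\times3$ correlation matrices. They form the boundary of the compact convex set of all such correlation matrices, so their convex hull is the whole set. Thus $c_0=1$ and the stated $c_k$ are allowed, and (2.11) holds. Squaring and subtracting the two equations in (3.8) gives $F-q_0=U^2-\lambda^2$.

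(b) The hypothesis gives $p_k>q_k$ and $\lambda^2>4q_k$, so $x_k>0$. The definitions are equivalent to

$$\lambda=\sqrt{p_k}\sinh\tfrac{x_k}2+\sqrt{q_k}\cosh\tfrac{x_k}2,\qquad U_k=\sqrt{p_k}\cosh\tfrac{x_k}2+\sqrt{q_k}\sinh\tfrac{x_k}2.$$

Put $n_k+g_k=\sqrt{p_k}/\cosh\frac{x_k}2$ and $n_k-g_k=\sqrt{q_k}/\sinh\frac{x_k}2$. Then $n_k\sinh x_k=\lambda$ and $n_k\cosh x_k+g_k=U_k$.

The inequality $g_k\ge0$ is equivalent to $\tanh^2(x_k/2)\ge q_k/p_k$, and hence to the hypothesis on $\lambda$. Define $\nu$ and $\gamma$ as in (a). Then $K=\gamma-\sum_kg_k$, and this is positive by (2.9). So $\gamma>\max_k g_k$, $E=K$, and $y=0$ is extremal. Now (2.11) holds with all $c_k=1$, and (3.8) gives $F$.

(c) Put $w_k=\sqrt{N_k}$. Suppose first that $\Theta=0$, for which the solution is $m=0$. The angles $2\theta_k$ obey the triangle inequalities and sum to at most $2\pi$. They are thus the angles between three unit vectors in $\mathbb R^3$, and the $c_k=\cos2\theta_k$ are allowed as in (a). Take $g_k=0$, $n_k=w_k$, $\gamma=\nu=\frac12\sum_kw_k$ and $x=0$. Then $\nu\sum_kn_k^{-1}\ge9/2$, so $E=K$. Equation (2.11) holds and gives $F=(\sum_kw_k)^2$.

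Now let $\Theta>0$. Exchanging $p_k\leftrightarrow q_k$ for two indices if necessary, we may assume that $\Theta=\sum_k\theta_k-\pi$. In particular $\Theta<\theta_k<\pi/2$ for each $k$. Put

$$w_0=\sqrt{U^2+m^2},\qquad\alpha_k=\arcsin(m/w_k)\quad(k=0,1,2,3).$$

Since $w_0\ge w_k$, we have $\alpha_0\le\alpha_k$. The equation for $m$ reads $\sum_k\alpha_k-\alpha_0=\Theta$. Its left-hand side is $0$ at $m=0$ and at least $\pi/2$ at $m=\min_kw_k$, so a solution exists.

Put $y_k=2(\theta_k-\alpha_k)$, so that $y_0=2\alpha_0$ modulo $2\pi$. From $\alpha_k+\alpha_0\le\Theta<\theta_k<\pi/2$ we get

$$0<2\alpha_0<y_k<\pi-2\alpha_0.\tag{3.9}$$

Take

$$n_k+g_k=\frac{\sqrt{p_k}}{\cos(y_k/2)},\qquad n_k-g_k=\frac{\sqrt{q_k}}{\sin(y_k/2)},\qquad\gamma=\nu=\frac{w_0}{2\cos\alpha_0}.$$

Then

$$g_k\sin y_k=-m=-\gamma\sin y_0,\qquad n_k+g_k\cos y_k=w_k\cos\alpha_k,\qquad\nu+\gamma\cos y_0=U.$$

So $y$ is critical and $\mathcal E(y)=\sum_kn_k-\nu$. By (3.9), we also have $\cos y_0>0$ and $0<-g_k<\gamma$.

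We check that $y$ is extremal. Label the indices so that $|g_1|$ is largest. By (3.9), $\varphi=y_2+y_3$ lies in $(\pi,2\pi)$, and so

$$g_2\cos y_2+g_3\cos y_3=-\frac{m\sin\varphi}{\sin y_2\sin y_3}>0.$$

This sum is stationary in $y_2$ at fixed $\varphi$ and is positive, so it is at its maximum. By the proof of Lemma 2, $\varphi$ is therefore a stationary point of the bracket in (2.5), with value $\mathcal E(y)$. That bracket equals $f(-\cos\varphi)$, and $\sin\varphi\ne0$. By (3.7), $\varphi$ is the minimizer, so $E=\sum_kn_k-\nu$.

Since $E\le\gamma=\nu$, we have $\sum_kn_k\le2\nu$, and hence $\nu\sum_kn_k^{-1}\ge9/2$. Thus $K=E$ and $x=0$ is extremal. Equation (2.11) holds and gives $F=4\gamma^2\cos^2\alpha_0=U^2+m^2$. □

**Proof of Theorem 5**: We already know that $t_{\rm r}(\rho)\ge t_{\rm r}(\rho_X)$. Take an optimal ensemble $\{\psi_i\}$ of $\rho_X$. Its vectors have $u_1=u_2=u_3=0$, so $D=(u_0v_0)^2+4v_0v_1v_2v_3$ on them. Let $A_1,A_2,A_3$ be the diagonal entries of $\omega$.

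If $A_1A_2A_3=0$, then $D$ depends only on the $B_0$ components. These components, together with any ensemble of $\omega$, form an ensemble of $\rho$ with the same total r-tangle.

Otherwise, put $a_i=(|v_1v_2v_3|^2/A_1A_2A_3)^{1/3}$ for the vector $\psi_i$. The inequality of arithmetic and geometric means gives $\sum_ia_i\le1$. An extreme point of the set of $n\times n$ complex correlation matrices has rank at most $\sqrt n$ [23]. So $\omega$ is a convex combination of operators $|\zeta\rangle\langle\zeta|$ with $|\zeta_k|^2=A_k$.

In $\psi_i$, replace $(v_1,v_2,v_3)$ by $\sqrt{a_i}\,e^{i\alpha}\zeta$. Average over $\zeta$, and over three equally spaced phases $\alpha$ that leave $v_1v_2v_3$ unchanged. This preserves $D$ and removes the coherences with $B_0$. We obtain an ensemble of $\rho_0\oplus(\sum_ia_i)\omega$ with total r-tangle $t_{\rm r}(\rho_X)$. The remainder $(1-\sum_ia_i)\omega$ has zero r-tangle. □

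## 4. Conclusion

We classified all X-shaped witnesses of the GHZ class by one inequality, $E\ge K$, on the entries of their inverses. This determines the r-tangle of every three-qubit X state, and hence of every state SLOCC-equivalent to one. It also gives the optimal ensembles of all full-rank X states with nonzero r-tangle. For GHZ-diagonal states, we obtained the inequality in radicals and parametrized the whole GHZ–W border. Both the GHZ-symmetric states and the GHZ–W mixtures of Ref. [6] are covered as special cases.

For a general X state, the answer is an optimization over an explicit finite-dimensional set, or equivalently the parametrization (2.7). We do not claim a formula in radicals for $t_{\rm r}$ itself. The r-tangle of an arbitrary three-qubit state remains open. Lemma 1 does not use the X shape, so the inversion of witnesses may be useful for other families as well.

## Appendix A

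In this appendix, we apply Theorem 4(a) to depolarizing noise and compare the result with Ref. [14].

Let the three qubits of a GHZ state pass through depolarizing channels that shrink the Bloch vector by factors $0<\eta_j<1$. Then $p_k=q_k$ for $k=1,2,3$, and

$$p_0-q_0=\eta_1\eta_2\eta_3,\qquad p_0+q_0=\frac{1+\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3}4,\qquad N_1=\frac{1+\eta_2\eta_3-\eta_1\eta_2-\eta_1\eta_3}4,$$

with $N_2$ and $N_3$ given by cyclic permutation. All $c_k$ vanish, so for all noise strengths

$$t_{\rm r}=\max\{0,\ \eta_1\eta_2\eta_3+\lambda^2-U^2\},$$

where $\lambda$ solves (2.12).

The GHZ-symmetric states are those with $p_k=q_k=N/2$ for $k=1,2,3$. All three $x_k$ are then equal. With $C=\cosh x_1$, we have $\lambda^2=N(C^2-1)/C$ and $U^2=9NC$. Equation (3.8) gives

$$F-q_0=N(8C+C^{-1}),\qquad F+q_0=N(16C^4-4C^2-3).$$

On the border $p_0=F$, the normalization is $F+q_0+3N=1$. With $v=1/C$, we find

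$$\frac{p_0-q_0}2=\frac{v^5+8v^3}{8(4-v^2)},\qquad\frac{p_0+q_0-1/4}{\sqrt3}=\frac{\sqrt3}4\,\frac{4-v^2-v^4}{4-v^2}.$$

This is exactly the GHZ–W curve of Eltschka and Siewert [14].
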